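# Busemann functions, conjugacies and volume

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [H3] Hamenstädt showed that a closed negatively curved locally symmetric space is determined, among all closed negatively curved manifolds, by its marked length spectrum. In view of the entropy rigidity theorem of Besson, Courtois and Gallot ([B-C-G]), the task is to recover the volume from the lengths of the closed geodesics. This is done by the main theorem of [H3], of which we give a short proof.

All manifolds are connected and all metrics are of class $C^\infty$. Two closed negatively curved manifolds $M$, $N$ have the *same marked length spectrum* if there is an isomorphism of their fundamental groups under which corresponding conjugacy classes are represented by closed geodesics of equal length. The geodesic flow $\Phi^t$ on the unit tangent bundle $T^1M$, with generator $X^0$, preserves the *Anosov splitting*
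$$TT^1M=\mathbf RX^0\oplus TW^{ss}\oplus TW^{su}.$$
The *canonical contact form* $\omega$ is the smooth 1-form with $\omega(X^0)=1$ and kernel $TW^{ss}\oplus TW^{su}$. Theorem A of [H3] is the following.

**Theorem A:** *Suppose that the closed negatively curved manifold $M$ has an Anosov splitting of class $C^1$. Then every closed negatively curved manifold $N$ with the same marked length spectrum satisfies $\mathrm{vol}(N)=\mathrm{vol}(M)$.*

The original proof reconstructs the Liouville current from the cross ratio at infinity, by means of coverings and packings with quasisymplectic balls. The shape of these balls is controlled by two inductions on the dimension and by Darboux coordinates built from the Kanai connection. Butt's quantitative version ([Bu]) follows the same plan.

An easier route is known when *both* splittings are of class $C^1$. The conjugacy between the geodesic flows is then of class $C^1$, by work of Feldman and Ornstein ([F-O]) for surfaces, and of Hamenstädt ([H2]) and Gogolev and Rodriguez Hertz ([G-RH1], [G-RH2]) in general. As is noted in [H3], a $C^1$ conjugacy preserves the volume. This gives only a weaker form of Theorem A (see the discussion in [G-RH1]), since the theorem assumes nothing about the splitting for $N$. We show that the hypothesis on $M$ alone makes the conjugacy differentiable.

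**Theorem B:** *Let $M$, $N$ be closed negatively curved manifolds with the same marked length spectrum. If the Anosov splitting for $M$ is Lipschitz, then the geodesic flows are conjugate by a time preserving $C^1$-diffeomorphism which preserves the canonical contact forms.*

The method of [F-O] and [G-RH1] is to find $C^1$ functions on the two sides which are matched exactly by the conjugacy, and then to apply the inverse function theorem. The functions used there are not known to be differentiable if the splitting is only Hölder continuous. We use differences of Busemann functions instead, which are always smooth. In Section 2 we show that they are matched up to a quadratic error. In Section 3 we invert them and obtain smooth approximations to the conjugacy along stable leaves, and these converge in $C^1$ by interpolation. Deducing regularity from the speed of a smooth approximation is a classical device going back to Bernstein.

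We now fix notation and list the three standard facts that we use. Let $\tilde M$ be the universal cover of $M$, let $P:T^1\tilde M\to\tilde M$ be the footpoint map, and let $\pi(v)\in\partial\tilde M$ be the forward endpoint of the geodesic tangent to $v$. Let $W^s$ be the weak stable foliation, tangent to $\mathbf RX^0\oplus TW^{ss}$. The same symbols are used for $N$.

**(F1)** ([H1], [Bo2]; see also [Bi], Section 5.) Let $M$, $N$ have the same marked length spectrum. The isomorphism of fundamental groups identifies $\partial\tilde M$ and $\partial\tilde N$ with a single sphere $\partial$, so $M$ and $N$ have the same dimension $n$. There is an equivariant homeomorphism $\Lambda:T^1\tilde N\to T^1\tilde M$ with
$$\Lambda\circ\Phi^t=\Phi^t\circ\Lambda,\qquad \pi(\pm\Lambda v)=\pi(\pm v).$$
Being uniformly continuous, $\Lambda$ maps leaves of $W^{ss}$ and $W^{su}$ to leaves of the same kind.

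**(F2)** (The stable manifold theorem, [H-P-S].) Let $b$ be a Busemann function centered at $\xi$ on the universal cover of any closed negatively curved manifold. The graph of $-\nabla b$ is the leaf $\pi^{-1}(\xi)$ of $W^s$, and its parts over the horospheres $\{b=\mathrm{const}\}$ are leaves of $W^{ss}$. The flip $v\mapsto -v$ exchanges $W^{ss}$ and $W^{su}$. The function $b$ is smooth, and for every $k$ the field $\nabla b$ depends continuously on $\xi$ in the $C^k$-topology on compact sets.

**(F3)** (Interpolation; see [Ha], Section II.2.2.) For $0<j<k$, the $C^j$-norms $\|\cdot\|_j$ of a smooth function $u$ on a closed euclidean ball satisfy
$$\|u\|_j\le C\,\|u\|_0^{1-j/k}\,\|u\|_k^{j/k},$$
where $C$ depends only on $k$ and the ball.

## 2. Differences of Busemann functions

Let $M$, $N$, $\Lambda$ be as in (F1). After multiplying both metrics by the same constant, we may assume that all sectional curvatures are at most $-1$.

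For $q\in\tilde N$ and $\xi\in\partial$ let $v(q,\xi)$ be the unit vector at $q$ which points to $\xi$. The restriction of $\Lambda$ to the leaf $\pi^{-1}(\xi)$ is described by the map
$$h_\xi:\tilde N\to\tilde M,\qquad h_\xi(q)=P\Lambda v(q,\xi),$$
which is jointly continuous in $(q,\xi)$. Choose a base point $o\in\tilde M$, let $b_\xi$ be the Busemann function on $\tilde M$ centered at $\xi$ with $b_\xi(o)=0$, and put
$$\beta_\xi=b_\xi\circ h_\xi .$$
By (F1), $\beta_\xi$ is constant on each horosphere centered at $\xi$ and decreases with unit speed along the geodesics pointing to $\xi$. So it is a Busemann function on $\tilde N$. By (F2), both $b_\xi$ and $\beta_\xi$ depend continuously on $\xi$ in the $C^k$-topology on compact sets.

Throughout this section we write, for $\xi,\zeta\in\partial$,
$$f=b_\zeta-b_\xi,\qquad g=\beta_\zeta-\beta_\xi .$$
The first lemma needs no assumption on either splitting. It combines the invariance of cross ratios under $\Lambda$ (compare [O], [Bo2], [Bi]) with Bourdon's comparison of Gromov products and angles ([Bo1]). A related estimate for the temporal distance is in Appendix B of [L].

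**Lemma 2.1:** *Let $q\in\tilde N$ and $p=h_\xi(q)$. If $|\nabla f(p)|\le1$ and $|\nabla g(q)|\le 1$, then*
$$-|\nabla f(p)|^2\le g(q)-f(p)\le|\nabla g(q)|^2 .$$

*Proof:* Put $v=v(q,\xi)$. We have $\zeta\ne\pi(-v)$, for otherwise $|\nabla g(q)|=2$. Hence there is $w\in W^{su}(v)$ with $\pi(w)=\zeta$. Define
$$E_N=\beta_\zeta(q)-\beta_\zeta(Pw),\qquad E_M=b_\zeta(p)-b_\zeta(P\Lambda w).$$
Since $\beta_\xi(q)=b_\xi(p)$ and $\beta_\zeta(Pw)=b_\zeta(P\Lambda w)$, we have
$$g(q)-f(p)=E_N-E_M .$$

Consider the triangle with vertices $q$, $P\Phi^{-t}w$, $P\Phi^tw$, and let $t\to\infty$. The side opposite $q$ has length $2t$. The points $q$ and $Pw$ lie on the same horosphere centered at $\pi(-v)$, so the other two sides have lengths
$$r=t+o(1),\qquad s=t+E_N+o(1).$$
The triangle inequality gives $E_N\ge0$.

The angle $\theta_t$ at $q$ converges to the angle $\theta$ between $-v=\nabla\beta_\xi(q)$ and $-\nabla\beta_\zeta(q)$, and $|\nabla g(q)|^2=2+2\cos\theta$. Comparison with the hyperbolic plane yields
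$$\cosh 2t\ge\cosh r\cosh s-\sinh r\sinh s\cos\theta_t .$$
Dividing by $e^{2t}/2$ and passing to the limit, we obtain
$$1\ge \tfrac12e^{E_N}(1-\cos\theta)=e^{E_N}\bigl(1-\tfrac14|\nabla g(q)|^2\bigr).$$
As $-\log(1-x/4)\le x$ for $x\in[0,1]$, this shows that $0\le E_N\le|\nabla g(q)|^2$.

The same argument applies in $\tilde M$ to $\Lambda v$ and $\Lambda w\in W^{su}(\Lambda v)$, and gives $0\le E_M\le|\nabla f(p)|^2$. **q.e.d.**

From now on we assume that the Anosov splitting for $M$ is Lipschitz. We work near an arbitrary pair $(q_0,\xi_0)\in\tilde N\times\partial$ and take $o=h_{\xi_0}(q_0)$ as the base point. We use normal coordinates on $\tilde M$ at $o$ and on $\tilde N$ at $q_0$. We identify $\partial$ with the unit sphere in $T_o\tilde M=\mathbf R^n$, so that
$$\nabla b_\xi(o)=-\xi .$$

Let $B$ be the closed unit ball about $o$. By continuity there are a closed ball $A$ about $q_0$ and a neighborhood $\Omega$ of $\xi_0$ such that for all $\xi,\zeta\in\Omega$ we have $h_\xi(A)\subset B$, $|\nabla f|\le1$ on $B$, and $|\nabla g|\le1$ on $A$. Norms of functions on $\tilde M$ are taken over $B$, and norms of functions on $\tilde N$ over $A$. The letter $C$ denotes constants which do not depend on $\xi$, $\zeta$ or $\delta$.

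**Lemma 2.2:** *For $\xi,\zeta\in\Omega$ and $\delta=|\zeta-\xi|$ we have:*

*a) $\|f\|_2\le C\delta$.*

*b) $\|g\|_1\le C\delta^{5/6}$ and $\|g\|_2\le C\delta^{2/3}$.*

*c) $\|g-f\circ h_\xi\|_0\le C\delta^{5/3}$.*

*Proof:* a) In our coordinates, the tangent space to $W^s$ at a unit vector $(x,X)$ over $B$ is the graph of a linear map $S(x,X):\mathbf R^n\to\mathbf R^n$. By hypothesis, $S$ is Lipschitz. The graph of $X_\xi=-\nabla b_\xi$ is a leaf of $W^s$, so
$$dX_\xi(x)=S(x,X_\xi(x)).$$
Hence $Y=X_\zeta-X_\xi=-\nabla f$ satisfies $|dY|\le C|Y|$ on $B$, and $|Y(o)|=\delta$. Gronwall's inequality along the radii of $B$ gives $\|Y\|_1\le C\delta$. Since $f(o)=0$, a) follows.

b) By a) and the left inequality of Lemma 2.1, we have $g\ge-C\delta$ on $A$. Exchanging $\xi$ and $\zeta$ gives $-g\ge -C\delta$. Thus $\|g\|_0\le C\delta$. On the other hand $\|g\|_6\le C$, because $\beta_\xi$ depends continuously in the $C^6$-norm on the point $\xi$ of the compact space $\partial$. Now apply (F3) with $k=6$ and $j=1,2$.

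c) Insert the gradient bounds from a) and b) into Lemma 2.1. **q.e.d.**

## 3. Differentiability and volume

Dividing by $\delta$ turns the functions $f$ into local coordinates on $\tilde M$, while the error in Lemma 2.2 c) remains small. This leads to:

**Proposition 3.1:** *The maps $h_\xi$ are of class $C^1$, and $dh_\xi(q)$ is jointly continuous in $(q,\xi)$.*

*Proof:* It is enough to prove this near $(q_0,\xi_0)$. Complete $\xi_0$ to an orthonormal basis $\xi_0,e_1,\dots,e_{n-1}$ of $\mathbf R^n$. For $\xi$ near $\xi_0$ and small $\delta>0$ put $\zeta_i=(\xi+\delta e_i)/|\xi+\delta e_i|$. Then
$$(\zeta_i-\xi)/\delta\to e_i\qquad\text{as }(\delta,\xi)\to(0,\xi_0).\tag{1}$$
In particular we may assume that $\xi,\zeta_i\in\Omega$ and $|\zeta_i-\xi|\le2\delta$. Define smooth maps $U:B\to\mathbf R^n$ and $V:A\to\mathbf R^n$, depending on $(\delta,\xi)$, by
$$U=\Bigl(b_\xi,\ \frac{b_{\zeta_1}-b_\xi}\delta,\dots,\frac{b_{\zeta_{n-1}}-b_\xi}\delta\Bigr),\qquad
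V=\Bigl(\beta_\xi,\ \frac{\beta_{\zeta_1}-\beta_\xi}\delta,\dots,\frac{\beta_{\zeta_{n-1}}-\beta_\xi}\delta\Bigr).$$
Lemma 2.2 and the identity $\beta_\xi=b_\xi\circ h_\xi$ give
$$\|U\|_2\le C,\qquad \|V\|_1^2+\|V\|_2\le C\delta^{-1/3},\qquad\|V-U\circ h_\xi\|_0\le C\delta^{2/3}.\tag{2}$$

We have $U(o)=0$, and by (1) the matrix $dU(o)$ tends to the orthogonal matrix with rows $-\xi_0,-e_1,\dots,-e_{n-1}$. Since $\|U\|_2\le C$, the inverse function theorem applies uniformly for $(\delta,\xi)$ near $(0,\xi_0)$. That is, there are fixed balls $B'\subset B$ about $o$ and $D\subset\mathbf R^n$ about $0$ such that $U$ is injective on $B'$, $U(B')\supset D$, and $U^{-1}:D\to B'$ has $C^2$-norm at most $C$.

Recall that $h_{\xi_0}(q_0)=o$. By (2) we can therefore shrink $A$ and the ranges of $\xi$ and $\delta$, once and for all, so that $h_\xi(A)\subset B'$ and so that $U(h_\xi(A))$ and $V(A)$ lie in $D$. Then $G_\delta=U^{-1}\circ V$ is a smooth map on $A$, and (2) and the chain rule show that
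$$\|G_\delta-h_\xi\|_0\le C\delta^{2/3},\qquad\|G_\delta\|_2\le C\delta^{-1/3}.$$
From (F3) with $j=1$, $k=2$ we get
$$\|G_\delta-G_{\delta/2}\|_1\le C\bigl(\delta^{2/3}\,\delta^{-1/3}\bigr)^{1/2}=C\delta^{1/6}.$$
These bounds are summable over $\delta=2^{-\ell}$. So $G_{2^{-\ell}}$ converges to $h_\xi$ in the $C^1$-norm, uniformly in $\xi$. For fixed $\delta$ the maps $U$ and $V$, and hence $G_\delta$, depend continuously on $\xi$ in the $C^1$-norm. The same is then true of the limit. **q.e.d.**

The remaining step is standard.

**Corollary 3.2:** *$\Lambda$ is a $C^1$-diffeomorphism with $\Lambda^*\omega_M=\omega_N$, and $\mathrm{vol}(M)=\mathrm{vol}(N)$.*

*Proof:* We have $\Lambda v(q,\xi)=-\nabla b_\xi(h_\xi(q))$. By Proposition 3.1 and (F2), $\Lambda$ is differentiable along the leaves of $W^s$, and the leafwise differential is continuous on $TW^s$. The map $v\mapsto-\Lambda(-v)$ also has the properties in (F1), so the same holds for $\Lambda$ along $W^{su}$. The two leafwise differentials define a continuous bundle map $L$ on $TT^1\tilde N=TW^s\oplus TW^{su}$.

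By the local product structure, nearby points $v,v'$ are joined by a path of length $O(|v'-v|)$ which consists of an arc in a leaf of $W^s$ and an arc in a leaf of $W^{su}$. Integrating $L$ along this path gives, in local coordinates,
$$\Lambda v'-\Lambda v=L_v(v'-v)+o(|v'-v|).$$
So $\Lambda$ is of class $C^1$.

Now $d\Lambda$ maps $X^0$ to $X^0$, and it maps $TW^{ss}\oplus TW^{su}$ into $TW^{ss}\oplus TW^{su}$. Therefore $\Lambda^*\omega_M=\omega_N$. For every small smooth disc $\Sigma\subset T^1\tilde N$, Stokes' theorem for the $C^1$-map $\Lambda|_\Sigma$ gives
$$\int_\Sigma\Lambda^*d\omega_M=\int_{\partial\Sigma}\Lambda^*\omega_M=\int_{\partial \Sigma}\omega_N=\int_\Sigma d\omega_N .$$
Hence $\Lambda^*d\omega_M=d\omega_N$, and $\Lambda$ preserves the volume forms $\omega\wedge(d\omega)^{n-1}$. In particular $d\Lambda$ is invertible, and $\Lambda$ descends to a volume preserving $C^1$-diffeomorphism $T^1N\to T^1M$. The total mass of $\omega\wedge(d\omega)^{n-1}$ is the volume of the base times a constant depending only on $n$. Thus $\mathrm{vol}(M)=\mathrm{vol}(N)$. **q.e.d.**

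This proves Theorem B. It also proves Theorem A, since a $C^1$ splitting over a compact manifold is Lipschitz.

*Remark:* Although this is not needed for the volume, $\Lambda$ is in fact of class $C^\infty$. Fix $m\ge2$. Applying (F3) to $f$ and $g$ with any $k>m$ gives $\|U\|_m+\|V\|_m\le C\delta^{-m/k}$. The derivatives of $G_\delta$ of orders $1$ to $m$ are universal polynomials in $(dU)^{-1}$ and in the derivatives of $U$ and $V$ up to order $m$. Taking $k$ large, we get $\|G_\delta\|_m\le C\delta^{-1/(3m)}$, and (F3) then yields $\|G_\delta-G_{\delta/2}\|_{m-1}\le C\delta^{1/(3m)}$. So $\Lambda$ is uniformly smooth along $W^s$, and likewise along $W^{su}$. By Journé's lemma ([J]), a function which is uniformly smooth along two continuous transverse foliations with uniformly smooth leaves is smooth.
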